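\documentclass[a4paper, 11pt]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{hyperref}
\usepackage[left=2.5cm,right=2.5cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\mfr}[1]{\mathfrak{#1}}
\newcommand{\md}[1]{\;(\mathrm{mod}\;#1)}

\title{A short proof of a quantitative S\'ark\"ozy theorem for shifted primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Using only the classical estimates of Page and Vinogradov, we give a short proof that a set $A \subseteq [N]$ with no difference of the form $p-1$, $p$ prime, has size $O(N \exp(-c(\log N)^{1/2}))$.
\end{abstract}

\maketitle

\section{Introduction}
S\'ark\"ozy~\cite{Sar78} proved in 1978 that every set of integers of positive upper density has two elements differing by $p-1$ for some prime $p$. We give a short proof of the following quantitative form of his result.

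\begin{theorem}\label{main result}
There is an absolute constant $c>0$ such that every set $A \subseteq [N] := \{1, \dots, N\}$ for which $A-A$ contains no number $p-1$ with $p$ prime satisfies $|A| = O(N \exp(-c(\log N)^{1/2}))$.
\end{theorem}

This contains the theorem of Wang~\cite{Wan20}, which has the exponent $1/3$ in place of $1/2$. Earlier, S\'ark\"ozy's bound had been improved by Lucier~\cite{Luc08}, and Ruzsa and Sanders~\cite{RS08} had reached the exponent $1/4$. All of these proofs iterate a density increment, and Wang's also relies on a log-free zero density estimate and on exceptional zero repulsion. By a much longer argument, Green~\cite{Gre24} obtained $|A| = O(N^{1-c})$, which is stronger than Theorem~\ref{main result}. Shorter proofs of a power saving under the Generalised Riemann Hypothesis are due to Green (see \cite[Section 1]{Gre24}) and to Gu and Nguy\^en~\cite{GN26}. Our contribution is therefore the proof rather than the bound. It needs no iteration, no zero density estimate and no zero repulsion.

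Like Green, we construct an exponential sum over shifted primes which is large at $0$ and whose real part is never very negative. This method goes back to Kamae and Mend\`es France~\cite{KM78}, and was first made quantitative for shifted primes by Slijep\v{c}evi\'c~\cite{Sli13}. We also borrow Green's choice of local shape~\cite[Section 3.1]{Gre24}. The shifted primes avoid the class $-1$ modulo a small prime $\ell$. If one deletes the class $+1$ as well and gives extra weight to the class $0$, then the Fourier coefficients modulo $\ell$ become nonnegative.

The difficulty is to do this for many primes $\ell$ at once with a weight built from small moduli. In \cite{Gre24} and \cite{GN26} this leads to delicate correlations of three truncated arithmetic functions. Our key step is to write each local weight as $1+g_\ell$, where $g_\ell$ has mean zero \emph{on the reduced residue classes}, to expand $\prod_\ell (1+g_\ell)$, and to keep the terms of modulus at most $P$. By orthogonality, the discarded terms contribute exactly nothing at fractions of denominator at most $P$, and at larger denominators the triangle inequality suffices. The expansion is an instance of Hoeffding's decomposition~\cite{Hoe48}, and the truncation is analogous to Heath-Brown's approximation to the von Mangoldt function~\cite{HB85}. Signed weights on primes are also used, within a different argument, for polynomials of higher degree in \cite{OAI26b}.

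Section 3 records the two classical estimates and disposes of the exceptional zero. The exponential sum is constructed and estimated in Section 4, and Theorem~\ref{main result} is deduced in Section 5.

\section{Notation}
We write $e(\theta) := e^{2\pi i \theta}$. The letters $p$ and $\ell$ denote primes, and
$$\vartheta(x;k,b) := \sum_{\substack{p \leq x \\ p \equiv b \md{k}}} \log p.$$
Implied constants are absolute. We assume throughout, as we may, that $N$ is sufficiently large.

\section{Classical estimates for primes}
We quote two textbook results. The first is the prime number theorem for arithmetic progressions in Page's form; see Davenport~\cite[Chapters 14 and 20]{Dav00} or Montgomery and Vaughan~\cite[Corollaries 11.10, 11.12 and 11.17]{MV07}.\footnote{Corollary 11.17 gives the formula with a possible real zero for each modulus. By Corollary 11.10, at most one primitive character of conductor at most $Z$ has a real zero above $1 - c'/\log Z$, for a suitable absolute $c'>0$, and Corollary 11.12 bounds that zero. Smaller real zeros and proper prime powers contribute $O(N/Z)$ when $c_1$ is small.}

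\begin{prop}[Page]\label{Page}
There is an absolute constant $c_1>0$ such that, with $Z := \exp(c_1 \sqrt{\log N})$, we have
$$\vartheta(x;k,b) = \frac{x}{\phi(k)} - 1_{q_1 \mid k} \frac{\chi_1(b) x^{\beta}}{\phi(k) \beta} + O\left( \frac{N}{Z} \right)$$
for all $2 \leq x \leq N$, $k \leq Z$ and $(b,k)=1$. Either the second term is absent for all $k$, or $\chi_1$ is a real primitive character of conductor $q_1$ and $1/2 \leq \beta \leq 1 - c_1/q_1$, with $\chi_1$ and $\beta$ depending only on $N$.
\end{prop}

The second is Vinogradov's estimate~\cite[Chapter 25]{Dav00}.

\begin{prop}[Vinogradov]\label{Vinogradov}
If $(a,q)=1$, $|\theta - a/q| \leq q^{-2}$ and $2 \leq x \leq N$, then
$$\sum_{p \leq x} e(p\theta) \log p \ll \left( N q^{-1/2} + N^{4/5} + N^{1/2} q^{1/2} \right) \log^4 N.$$
\end{prop}

As in Ruzsa and Sanders~\cite{RS08}, an exceptional conductor is either small enough to be built into the modulus or large enough to be ignored. The next lemma puts both cases in one form.

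\begin{lemma}\label{dichotomy}
There exist a number $P$ with $Z^{1/2500}/2 \leq P \leq Z^{1/50}$, an even positive integer $d \leq P$, and a smooth nondecreasing function $\rho : [2,N] \to (0,1]$ with $\rho(2) \gg 1/P$, such that
\begin{equation}\label{PNT}
\vartheta(x;k,b) = \frac{1}{\phi(k)} \int_2^x \rho(t) \, dt + O(N P^{-50})
\end{equation}
whenever $2 \leq x \leq N$, $d \mid k$, $k \leq P^{50}$, $(b,k) = 1$ and $b \equiv 1 \md{d}$.
\end{lemma}

\begin{proof}
If the second term in Proposition~\ref{Page} is present and $2q_1 \leq Z^{1/50}$, take $P = Z^{1/50}$, $d = 2q_1$ and $\rho(t) = 1 - t^{\beta-1}$. Then $q_1 \mid k$, $\chi_1(b) = 1$ and $\rho(2) \gg 1-\beta \gg 1/P$. Otherwise take $P^{50} = Z^{1/50}/2$, $d=2$ and $\rho = 1$. Then the second term does not occur for any $k \leq P^{50}$.
\end{proof}

We fix these $P$, $d$ and $\rho$ from now on, and note that $\log^4 N \leq P \leq N^{1/50}$.

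\section{Major and minor arc estimates}
For a prime $\ell \nmid d$, which is necessarily odd, let
$$g_\ell(m) := \left( 1 - \frac{1}{\ell} \right) \left( 1 + 2 \cdot 1_{m \equiv 1 \md{\ell}} - 1_{m \equiv 2 \md{\ell}} \right) - 1.$$
The letter $r$ will always denote a squarefree positive integer coprime to $d$. Put
$$g_r := \prod_{\ell \mid r} g_\ell, \qquad w := \sum_{r \leq P} g_r, \qquad V(t) := \frac{1 - t/N}{\rho(t)},$$
where $g_1 = 1$, and define
$$S(\theta) := \phi(d) \sum_{\substack{p \leq N \\ p \equiv 1 \md{d}}} w(p) V(p) e((p-1)\theta) \log p.$$
The division by $\rho$ is there to cancel the effect of an exceptional zero. This section is devoted to the following estimate.

\begin{prop}\label{positivity}
We have $S(0) = N/2 + O(N/P)$, and there is an absolute constant $C>0$ such that $\Re S(\theta) \geq -C N P^{-1/2}$ for all real $\theta$.
\end{prop}

We begin with the arithmetic factor which appears on the major arcs. For a periodic function $f$, choose a period $k$ divisible by $d$, and let $\E f$ be the average of $f(m)$ over the $\phi(k)/\phi(d)$ classes $m \md{k}$ with $(m,k) = 1$ and $m \equiv 1 \md{d}$. This does not depend on $k$. By the Chinese remainder theorem, $\E(f_1 f_2) = \E f_1 \cdot \E f_2$ when $f_1$ and $f_2$ have coprime periods.

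\begin{lemma}\label{local}
Let $\mfr{S}(a/q) := \E \big( w(m) e(a(m-1)/q) \big)$. Then $\mfr{S}(0) = 1$, and each $\mfr{S}(a/q)$ is either a nonnegative real number or $O(P^{-1/2})$.
\end{lemma}

\begin{proof}
For $\ell \nmid d$ and any integer $u$, we have
\begin{equation}\label{local identity}
\begin{split}
\E \left( (1 + g_\ell(m)) \, e\left( \frac{u(m-1)}{\ell} \right) \right) &= \frac{1}{\ell} \left( \sum_{m=1}^{\ell-1} e\left( \frac{u(m-1)}{\ell} \right) + 2 - e\left( \frac{u}{\ell} \right) \right) \\
&= 1_{\ell \mid u} + \frac{2 - 2\cos(2\pi u/\ell)}{\ell}.
\end{split}
\end{equation}
Taking $u=0$ shows that $\E g_\ell = 0$, and hence that $\mfr{S}(0) = 1$.

Now let $(a,q) = 1$. Factor $e(a(m-1)/q) = \prod_{\ell \mid q} \xi_\ell(m)$, where $\xi_\ell(m) = e(a_\ell (m-1)/\ell^{j})$, $\ell^j$ is the exact power of $\ell$ dividing $q$, and $\ell \nmid a_\ell$. Let $s$ be the product of the primes which divide $q$ but not $d$. Since $\E g_\ell = 0$, the term $g_r$ of $w$ contributes nothing unless $r \mid s$. Thus
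\begin{equation}\label{expansion}
\mfr{S}(a/q) = \bigg( \prod_{\ell \mid (q,d)} \E \xi_\ell \bigg) \sum_{\substack{r \mid s \\ r \leq P}} \; \prod_{\ell \mid r} \E(g_\ell \xi_\ell) \prod_{\ell \mid s/r} \E \xi_\ell.
\end{equation}
For $\ell \mid (q,d)$, the variable $m-1$ is uniformly distributed on a subgroup of $\mathbb{Z}/\ell^j\mathbb{Z}$. So the first product is $0$ or $1$.

Suppose that $j \geq 2$ for some $\ell \mid s$. The shift $m \mapsto m + \ell^{j-1}$ permutes the reduced classes modulo $\ell^j$, preserves $g_\ell$, and multiplies $\xi_\ell$ by $e(a_\ell/\ell) \neq 1$. Hence $\E \xi_\ell = \E(g_\ell \xi_\ell) = 0$, and $\mfr{S}(a/q) = 0$.

We may therefore assume that $j = 1$ for every $\ell \mid s$. For these primes $|\E \xi_\ell| = 1/(\ell-1)$, and (\ref{local identity}) gives
$$0 \leq \E(g_\ell \xi_\ell) + \E \xi_\ell \leq 4/\ell.$$
If $s \leq P$, then the condition $r \leq P$ in (\ref{expansion}) is automatic, and the sum over $r$ equals
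$$\prod_{\ell \mid s} \big( \E(g_\ell \xi_\ell) + \E \xi_\ell \big) \geq 0.$$
If $s > P$, then the sum has absolute value at most
\[
\prod_{\ell \mid s} \big( |\E(g_\ell \xi_\ell)| + |\E \xi_\ell| \big) \leq \prod_{\ell \mid s} \left( \frac{4}{\ell} + \frac{2}{\ell-1} \right) \leq \prod_{\ell \mid s} \frac{7}{\ell} \ll s^{-1/2} \leq P^{-1/2}. \qedhere
\]
\end{proof}

The rest is the circle method, in which we can afford to lose fixed powers of $P$.

\begin{proof}[Proof of Proposition~\ref{positivity}]
Write
$$f(m) := \phi(d) 1_{m \equiv 1 \md{d}} w(m) = \sum_{r \leq P} f_r(m), \qquad f_r(m) := \phi(d) 1_{m \equiv 1 \md{d}} g_r(m).$$
Since $|g_\ell| \leq 2$, we have $|g_r| \leq r$. So each $f_r$ is bounded by $P^2$ and has period $dr \leq P^2$, and also $|\mfr{S}(a/q)| \leq P^2$. The function $V$ decreases on $[2,N]$ from $V(2) \ll P$ to $V(N) = 0$.

\smallskip
\emph{Major arcs.} Suppose that $\theta = a/q + \eta$ with $q \leq P^{18}$ and $|\eta| \leq P^{16}/N$. The function $f_r(m) e(a(m-1)/q)$ has period $k = drq \leq P^{20}$. We apply (\ref{PNT}) to each reduced class $b \md{k}$ with $b \equiv 1 \md{d}$. The primes dividing $k$ contribute only $O(P^2 \log k)$, so for $2 \leq x \leq N$,
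$$\sum_{p \leq x} f_r(p) e\left( \frac{a(p-1)}{q} \right) \log p = \E \left( g_r(m) e\left( \frac{a(m-1)}{q} \right) \right) \int_2^x \rho(t) \, dt + O(P^{22} \cdot N P^{-50}).$$
Summing over $r \leq P$ gives
$$\sum_{p \leq x} f(p) e\left( \frac{a(p-1)}{q} \right) \log p = \mfr{S}(a/q) \int_2^x \rho(t) \, dt + O(N P^{-27}).$$
The function $V(t) e((t-1)\eta)$ vanishes at $N$, and its total variation on $[2,N]$ is at most $V(2)(1 + 2\pi N|\eta|) \ll P^{17}$. By partial summation,
$$S(\theta) = \mfr{S}(a/q) \int_2^N \left( 1 - \frac{t}{N} \right) e((t-1)\eta) \, dt + O(N P^{-10}).$$
The integral differs by $O(1 + N|\eta|) = O(P^{16})$ from $I(\eta) := \int_0^N (1 - t/N) e(t\eta) \, dt$. As $P^{18} \leq NP^{-10}$, we obtain
$$S(\theta) = \mfr{S}(a/q) I(\eta) + O(N P^{-10}).$$
Now $|I(\eta)| \leq I(0) = N/2$, and the real part of $I$ is the Fej\'er kernel
$$\Re I(\eta) = \frac{N}{2} \left( \frac{\sin \pi N \eta}{\pi N \eta} \right)^2 \geq 0.$$
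Lemma~\ref{local} therefore gives both the formula for $S(0)$ and the lower bound for $\Re S(\theta)$.

\smallskip
\emph{Minor arcs.} Suppose that $\theta$ is not of the above form. Let $r \leq P$, let $h$ be an integer, and put $\theta' = \theta + h/(dr)$. By Dirichlet's approximation theorem, there is a reduced fraction $a'/q'$ with $q' \leq N/P^{16}$ and $|\theta' - a'/q'| \leq P^{16}/(q'N)$. We must have $q' > P^{16}$. Otherwise $\theta$ would lie within $P^{16}/N$ of $a'/q' - h/(dr)$, which has denominator at most $P^{18}$. Proposition~\ref{Vinogradov} now gives
$$\sum_{p \leq x} e(p\theta') \log p \ll N P^{-8} \log^4 N \leq N P^{-7} \qquad (2 \leq x \leq N).$$
By Fourier inversion modulo $dr$, each $f_r(m)$ is a linear combination of at most $P^2$ functions $e(hm/(dr))$, with coefficients bounded by $P^2$. Summing over $h$ and $r$, we get
$$\sum_{p \leq x} f(p) e(p\theta) \log p \ll P^5 \cdot N P^{-7} = N P^{-2}.$$
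Partial summation against $V$ yields $S(\theta) \ll N/P$, which completes the proof.
\end{proof}

\section{Deducing the main theorem}
The last step is the standard positivity argument, in the form given in \cite[Proposition 2.1]{Gre24}.

\begin{proof}[Proof of Theorem~\ref{main result}]
Let $F(\theta) := \sum_{n \in A} e(n\theta)$. For $n, n' \in A$ and $p \leq N$, the integer $n - n' + p - 1$ is nonzero by hypothesis and has absolute value less than $2N$. It is therefore not divisible by $2N$, and so
$$\sum_{h=0}^{2N-1} \left| F\left( \frac{h}{2N} \right) \right|^2 S\left( \frac{h}{2N} \right) = 0.$$
We take real parts and separate the term $h=0$. Proposition~\ref{positivity} and Parseval's identity give
$$\frac{N}{3} |A|^2 \leq C N P^{-1/2} \sum_{h=0}^{2N-1} \left| F\left( \frac{h}{2N} \right) \right|^2 = 2C N^2 P^{-1/2} |A|.$$
Hence $|A| \leq 6C N P^{-1/2}$. Since $P \geq \frac{1}{2} \exp(c_1 \sqrt{\log N}/2500)$, the theorem follows.
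\end{proof}

\begin{remark}
The bound $|A| \ll NP^{-1/2}$ used no information on the size of $P$ other than $\log^4 N \leq P \leq N^{1/50}$. If no Dirichlet $L$-function vanishes in $\Re s > 1 - \delta$, for some fixed $0 < \delta \leq 1/2$, then (\ref{PNT}) holds with $d=2$, $\rho = 1$ and $P = N^{\delta/51}$, and the same proof gives $|A| \ll_\delta N^{1 - \delta/102}$. Such a half-plane, with $\delta = 1/8$, has been announced in \cite{OAI26a}. Theorem~\ref{main result} does not depend on it.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Dav00} H. Davenport, \emph{Multiplicative Number Theory}, 3rd ed., Graduate Texts in Mathematics 74, Springer, 2000.

\bibitem{Gre24} B. Green, \emph{On S\'ark\"ozy's theorem for shifted primes}, J. Amer. Math. Soc. \textbf{37} (2024), 1121--1201; arXiv:2206.08001.

\bibitem{GN26} Q. Gu and M. Q. Nguy\^en, \emph{An explicit power-saving bound for S\'ark\"ozy's Theorem on shifted primes, assuming GRH}, arXiv:2609.14471.

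\bibitem{HB85} D. R. Heath-Brown, \emph{The ternary Goldbach problem}, Rev. Mat. Iberoamericana \textbf{1} (1985), 45--59.

\bibitem{Hoe48} W. Hoeffding, \emph{A class of statistics with asymptotically normal distribution}, Ann. Math. Statist. \textbf{19} (1948), 293--325.

\bibitem{KM78} T. Kamae and M. Mend\`es France, \emph{Van der Corput's difference theorem}, Israel J. Math. \textbf{31} (1978), 335--342.

\bibitem{Luc08} J. Lucier, \emph{Difference sets and shifted primes}, Acta Math. Hungar. \textbf{120} (2008), 79--102.

\bibitem{MV07} H. L. Montgomery and R. C. Vaughan, \emph{Multiplicative Number Theory I: Classical Theory}, Cambridge University Press, 2007.

\bibitem{OAI26a} OpenAI, \emph{The Quasi-Riemann Hypothesis: A Zero-Free Half-Plane $\Re s > 7/8$}, preprint, 2026, \url{https://github.com/openai/math}.

\bibitem{OAI26b} OpenAI, \emph{A Power Saving for Polynomial Differences at Prime Arguments}, preprint, 2026, \url{https://github.com/openai/math}.

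\bibitem{RS08} I. Z. Ruzsa and T. Sanders, \emph{Difference sets and the primes}, Acta Arith. \textbf{131} (2008), 281--301.

\bibitem{Sar78} A. S\'ark\"ozy, \emph{On difference sets of sequences of integers. III}, Acta Math. Acad. Sci. Hungar. \textbf{31} (1978), 355--386.

\bibitem{Sli13} S. Slijep\v{c}evi\'c, \emph{On van der Corput property of shifted primes}, arXiv:1003.3783.

\bibitem{Wan20} R. Wang, \emph{On a theorem of S\'ark\"ozy for difference sets and shifted primes}, J. Number Theory \textbf{211} (2020), 220--234; arXiv:1906.03477.

\end{thebibliography}

\end{document}
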